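# MAGNETORESISTANCE OF THE DOUBLE-EXCHANGE MODEL AT FINITE COORDINATION NUMBER

Claude

*Autonomous unpublished manuscript*

The double-exchange model with thermal classical spins is studied on a Bethe lattice of large but finite branching number $K$. At every positive temperature and Hund coupling, the interlayer conductivity at energies inside the band is proved to equal the dynamical mean-field value up to $O(1/K)$, uniformly as the level broadening is removed. At infinite Hund coupling, the limiting magnetoresistance is obtained in closed form at small magnetization, near saturation, and at half doping.

## 1. INTRODUCTION

Hole-doped manganites are ferromagnets whose order is attributed to double exchange [1]. In La$_{1-x}$Sr$_x$MnO$_3$, resistivities measured in a field and below the Curie point collapse onto one function of the reduced magnetization $M$ [2]. For small $M$,
$$\rho(M)/\rho(0)=1-CM^2,\tag{1}$$
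with $C\approx4$ at $x=0.175$.

Furukawa [3,4] reproduced this magnetoresistance (MR) curve by solving the dynamical mean-field theory (DMFT) numerically for a semicircular density of states (DOS). He also derived an analytic curve for a Lorentzian DOS at infinite Hund coupling, with $C=(8-\cos2\pi x)/(2-\cos2\pi x)$. Edwards, Green and Kubo [5] showed that the Lorentzian DOS is unphysical for transport. Later work added chemical disorder [6] and quantum spins [5,7]. For the semicircular DOS, Gómez-Santos, Fratini and Guinea [8] computed $C$ numerically with independent spins and found that it saturates near 11 at low density.

These are all single-site theories, in which the coordination number is infinite from the start. At finite coordination the spins are correlated, their disorder is strong, and it might localize the carriers [9]. Extended states on trees are known rigorously for prescribed random potentials [10,11]. I know of no such control of the conductivity when the disorder is the Gibbs state generated by the electrons themselves.

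In this paper we prove that the DMFT conductivity survives at finite coordination, with error $O(1/K)$ (Theorem 1). We then evaluate the resulting MR curve analytically for the semicircular DOS (Theorem 2).

## 2. MODEL AND RESULTS

### 2.1 Model and thermal states

Each site of the Bethe lattice has $K+1$ neighbours and a classical unit spin $m_i$. With Pauli matrices $\tau$, the Hamiltonian is
$$\mathcal H=-t\sum_{\langle ij\rangle}(c_i^\dagger c_j+{\rm h.c.})+J\sum_i c_i^\dagger(1-m_i\cdot\tau)c_i-H\sum_i m_i^z .\tag{2}$$
We take $t=K^{-1/2}$ and $0<J\le\infty$. The temperature is $T=1/\beta>0$ and the chemical potential is $\mu$.

Let $\zeta=E+i\eta$ with $\eta>0$. Call a $2\times2$ matrix $\Delta$ *admissible* if ${\rm Im}\,\Delta=(\Delta-\Delta^\dagger)/2i\le0$. Define
$$\Gamma(m,\Delta)=[\zeta-J(1-m\cdot\tau)-\Delta]^{-1}\quad(J<\infty),\qquad
\Gamma(m,\Delta)=\frac{\chi\chi^\dagger}{\zeta-\chi^\dagger\Delta\chi}\quad(J=\infty),$$
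where $\chi$ is the unit spinor along $m$. Let $y(m,\Delta)$ be the minimum of $v^\dagger(\eta-{\rm Im}\,\Delta)v$ over unit vectors $v$ in the range of $\Gamma$. It is concave in $\Delta$. Suppressing $m$, we have in both cases
$$\Gamma(\Delta)-\Gamma(\Delta')=\Gamma(\Delta)(\Delta-\Delta')\Gamma(\Delta'),\qquad
-{\rm Im}\,\Gamma=\Gamma(\eta-{\rm Im}\,\Delta)\Gamma^\dagger,\qquad \|\Gamma\|\le 1/y.\tag{3}$$

A branch of the tree consists of a root spin $m$ and $K$ sub-branches. Its root Green's function obeys the cavity recursion [12]
$$X=\Gamma(m,D),\qquad D=\frac1K\sum_{j=1}^KX_j .$$
Put $\omega_l=(2l+1)\pi T$ and $\zeta_l=\mu+i\omega_l$ for $l\ge0$. Collect the Green's functions of a branch in the vector $\xi=(X(\zeta),X(\zeta_0),X(\zeta_1),\dots)$, with the $\ell^2$ norm, and set $\mathbf D=K^{-1}\sum_j\xi_j$.

On a finite tree with one-electron Hamiltonian $h$, the fermion trace is proportional to $\prod_l|\det(\zeta_l-h)|^2$. Eliminating sites from the leaves inward gives one Boltzmann factor per site,
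$$w(m,\mathbf D)=e^{\beta Hm^z}\prod_{l\ge0}\big|\det[1-\Gamma(m,0)D]_{\zeta=\zeta_l}\big|^2 .$$
At $\zeta_l$ we have $\|\Gamma\|\le1/\omega_l$ and $\|D\|\le2/\omega_l$. Moreover, by (3),
$$[1-\Gamma(m,0)D]^{-1}=1+\Gamma(m,D)D,\qquad d\ln\det[1-\Gamma(m,0)D]=-{\rm Tr}[\Gamma(m,D)\,dD].$$
Since $\sum_l\omega_l^{-2}<\infty$, it follows that *$\ln w$ and its first two derivatives in $\mathbf D$ are bounded uniformly in $K$.*

As usual on the Bethe lattice, a *homogeneous state* is a fixed point of the recursion. It is a law $\nu$ for the spins of an infinite branch, invariant under rotations about the $z$ axis, that is reproduced by the following operation. Draw $m$ uniformly, draw $K$ independent branches from $\nu$, and reweight by $w/Z$, where $Z$ normalizes. The operation is weakly continuous on a compact convex set of laws, so Schauder's theorem gives a fixed point for all parameters.

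The state on the whole lattice is built in the same way from $K+1$ branches, with normalization $Z'$. Seen from a bond, it is $\nu\otimes\nu$ reweighted by the symmetric factor $\prod_l|\det(1-XX'/K)|^2$. It is therefore invariant under the lattice symmetries.

We write $\mathbb E$ for thermal averages and $\mathbb E_0$ for the average before reweighting. Their relative density is bounded above and below. The one-site spin distribution is $P$, its average is $\langle\cdot\rangle$, and $M=\langle m^z\rangle$.

### 2.2 Conductivity at finite coordination number

A tree has no preferred direction for a current. We use the stacked geometry [13], in which copies of the lattice in the same state are coupled by a weak hopping $t_\perp$. To order $t_\perp^2$, the Kubo conductivity across the stack is proportional to $\int dE\,(-\partial f/\partial E)\,\sigma_K(E+i0)$. Here $f$ is the Fermi function and
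$$\sigma_K(\zeta)=\sum_i{\rm Tr}\,[A(0,i)A(i,0)],\qquad A=-{\rm Im}\,\mathbb E\,\mathcal G,\qquad \mathcal G=(\zeta-h)^{-1}.$$

The DMFT Green's function for the distribution $P$ is the admissible diagonal matrix $G={\rm diag}(G_\uparrow,G_\downarrow)$ that solves
$$G=\langle\Gamma(m,G)\rangle .\tag{4}$$
The right side maps the domain $\{\|\Delta\|<3/\eta,\ {\rm Im}\,\Delta<\eta/2\}$ holomorphically and strictly inside itself. The Earle–Hamilton theorem then gives a unique fixed point, as in [14]. A *thermal DMFT solution* also satisfies $P\propto w(m,(G(\zeta_l))_l)$. These are the equations of [3,4].

Let $Y_s=-{\rm Im}\,G_s$ and
$$\sigma_\infty(\zeta;P)=\sum_{s=\uparrow,\downarrow}\Phi(G_s),\qquad
\Phi(G)=\sum_{n\ge1}({\rm Im}\,G^n)^2=\frac{Y^2(1+|G|^2)}{(1-|G|^2)\,[(1-|G|^2)^2+4Y^2]} .\tag{5}$$
This is the integrand of the Kubo formula in [3]. Indeed, for the self-energy $\Sigma$ we have $\zeta-\Sigma=G+1/G$, and hence $(\zeta-\Sigma-e)^{-1}=\sum_{n\ge0}G^{n+1}U_n(e/2)$. The Chebyshev polynomials $U_n(e/2)$ are orthonormal for the semicircular DOS $N_0(e)$.

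Call $E$ *$\delta$-interior* if $|E|\le1/\delta$ and $Y_s(E+i\eta)\ge\delta$ for both spins and all $0<\eta\le2$. Any energy at which both spin DOS are positive is $\delta$-interior for some $\delta>0$.

**Theorem 1.** *Fix $J\in(0,\infty]$, $T>0$, $\mu$, $H$ and $\delta>0$. There are constants $K_0$ and $B$ with the following property. For $K\ge K_0$, every homogeneous state and every $\delta$-interior energy $E$,*
$$|\sigma_K(E+i\eta)-\sigma_\infty(E+i\eta;P)|\le B/K\qquad\text{for all }0<\eta\le2,\tag{6}$$
*and $2\delta^2\le\sigma_\infty\le B$. In addition:*

- *The limit $\sigma_K(E+i0)$ exists for almost every such $E$.*
- *On any open interval of such energies, the spectrum of $h$ is almost surely purely absolutely continuous.*
- *Every limit point of $P$ as $K\to\infty$ is a thermal DMFT solution.*

The theorem needs neither high temperature nor uniqueness of the state. Below, $B$, $c>0$ and the constants in $O(\cdot)$ depend only on the fixed parameters.

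We first show that (4) is stable down to the real axis. Using the imaginary part of such an equation for this purpose is an idea from random matrix theory [15].

**Lemma.** *Let $G$ solve (4) with $0\le\eta\le2$, $|E|\le1/\delta$ and $Y_s\ge\delta$. Let $L$ be the derivative of the right side of (4) with respect to $(G_\uparrow,G_\downarrow)$. Then $\|(1-L)^{-1}\|=O(\delta^{-6})$. If the density of $P$ is bounded below, then also $|G_s|\le r$ for a constant $r<1$.*

*Proof.* Put $F_{ss'}=\langle|\Gamma_{ss'}|^2\rangle\le\delta^{-2}$. By (3),
$$L_{ss'}=\langle\Gamma_{ss'}\Gamma_{s's}\rangle,\qquad Y_s=\sum_{s'}F_{ss'}(\eta+Y_{s'}).\tag{7}$$
Hence $F_{ss}\le1$ and
$$|L_{\uparrow\downarrow}L_{\downarrow\uparrow}|\le F_{\uparrow\downarrow}F_{\downarrow\uparrow}\le(1-F_{\uparrow\uparrow})(1-F_{\downarrow\downarrow}).$$
We also have ${\rm Re}\,L_{ss}=F_{ss}-2\langle({\rm Im}\,\Gamma_{ss})^2\rangle\le F_{ss}-2Y_s^2$. Therefore $|\det(1-L)|\ge4Y_\uparrow^2Y_\downarrow^2$, which gives the first claim.

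Next, $|G_s|^2\le F_{ss}\le1$. Using $Y_s\le1$ in (7) improves this to $|G_s|^2\le1-\delta F_{s,-s}$. The explicit form of $\Gamma$ gives $|\Gamma_{s,-s}|^2\ge c\,[1-(m^z)^2]$, and the second claim follows. ∎

By the implicit function theorem and uniqueness for $\eta>0$, any real-axis solution with $Y_\uparrow,Y_\downarrow>0$ is the boundary value $G(E+i0)$. It depends continuously on $E$ and $P$.

*Proof of Theorem 1.* Write $y=y(m,D)$ for the root of a branch, $\bar\xi=\mathbb E\xi$, and $\bar X=\mathbb EX(\zeta)$. The matrix $\bar X$ is diagonal by axial symmetry.

*Step 1: higher moments.* Assume that at a given $\eta$
$$\mathbb E\,y^{-2}\le8/\delta^2 .\tag{8}$$
Let $y'\le y$ be the value of $y$ when sub-branch 1 is omitted from $D$. We show that $\mathbb E_0\,y'^{-6}\le B$.

Let $y_j^*$ be the minimum of $v^\dagger(-{\rm Im}\,X_j)v$ over unit vectors in the range of $\Gamma(m,\cdot)$. Let $m_j,D_j,y_j$ refer to the root of sub-branch $j$. By (3),
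$$y_j^*\ge\frac{k_j\,y_j}{(B+\|D_j\|)^2},\qquad k_j=\begin{cases}1,&J<\infty,\\ (1+m\cdot m_j)/2,&J=\infty.\end{cases}$$
The spin $m_j$ has a bounded density, so $\mathbb E\,k_j^{-3/4}\le B$ for every $m$. Assumption (8) bounds $\mathbb E\,y_j^{-3/4}$. It also bounds $\mathbb E\|X\|^2$, and hence $\mathbb E\|D_j\|^{3/2}$. Hölder's inequality with three equal exponents gives $\mathbb E\,(y_j^*)^{-1/4}\le B$.

Under $\mathbb E_0$ and given $m$, the $y_j^*$ are independent. The arithmetic–geometric mean inequality gives
$$y'\ge\frac1K\sum_{j\ge2}y_j^*\ge\frac12\prod_{j\ge2}(y_j^*)^{1/(K-1)} .$$
For $K\ge25$, Jensen's inequality now gives $\mathbb E_0\,y'^{-6}\le2^6[\sup_m\mathbb E(y_j^*)^{-1/4}]^{24}$. In particular $\xi$ has a bounded fourth moment. Since $\mathbf D$ is an average of independent vectors under $\mathbb E_0$,
$$\mathbb E_0\,y'^{-6}\le B,\qquad \mathbb E_0\|\mathbf D-\bar\xi\|^4\le B/K^2 .\tag{9}$$

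*Step 2: continuation to small $\eta$.* Assume (8) and $\|\bar X-G\|\le d$, where $d\le\delta/4$ will be fixed below. If $\|D-\bar X\|\le\delta/4$, then $y\ge\delta/2$. By (9), the complementary event has probability $O(K^{-2})$. The Cauchy–Schwarz inequality gives
$$\mathbb E\,y^{-2}\le4/\delta^2+B/K .\tag{10}$$

Now expand $\bar X=\mathbb E_0[w\,\Gamma(m,D)]/\mathbb E_0w$ around $\mathbf D=\bar\xi$. The linear terms vanish, because $\mathbb E_0[\mathbf D\mid m]=\bar\xi$. On the segment from $\bar\xi$ to $\mathbf D$, concavity of $y$ bounds the second derivatives by $B(1+y^{-3})$. By (9) the remainder is $O(1/K)$.

The same expansion of $w$ alone, with $K+1$ branches, shows that $P\propto w(m,\bar\xi)[1+O(1/K)]$. Thus
$$\bar X=\langle\Gamma(m,\bar X)\rangle+O(1/K).\tag{11}$$
Subtracting (4) gives $(1-L)(\bar X-G)=O(\|\bar X-G\|^2)+O(1/K)$. By the Lemma, for $d$ small enough in terms of $\delta$,
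$$\|\bar X-G\|\le B/K .\tag{12}$$

For large $K$, (10) and (12) strictly improve both assumptions. At $\eta=2$ we have $y\ge2$, so (8) and (11) hold outright. The right side of (4) is then a contraction with constant $1/4$, so (12) holds as well. Both $\mathbb E\,y^{-2}$ and $\bar X-G$ are continuous in $\eta>0$. Hence (8)–(12) hold for all $0<\eta\le2$. The expansion with $K+1$ branches also gives $\mathbb E\,\mathcal G(0,0)=G+O(1/K)$.

*Step 3: decay of the averaged propagator.* Let $i$ be at distance $n$ from 0, and let $X^{(1)},\dots,X^{(n)}$ be the branch Green's functions along the path. Then
$$\mathbb E\,\mathcal G(0,i)=(-t)^ng_n,\qquad g_n=\mathbb E[\mathcal G(0,0)X^{(1)}\cdots X^{(n)}].$$
We show that, for some $q<1$,
$$\|g_n-G^{n+1}\|\le Bq^n/K .\tag{13}$$

Consider the convex set of vectors $\xi$ with admissible components and $\|X(\zeta_l)\|\le1/\omega_l$. It contains 0. For a matrix-valued Lipschitz function $\varphi$ on this set, define
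$$(\mathcal T\varphi)(\xi_1)=Z^{-1}\,\mathbb E_0[\,w\,\varphi(\xi)\,X\mid\xi_1].$$
Here $\xi$ and $X$ belong to the root, and $\xi_1$ belongs to its first sub-branch. Put $\varphi_0(\xi_1)=Z'^{-1}\mathbb E_0[w\,\mathcal G(0,0)\mid\xi_1]$, formed with $K+1$ branches, and $\varphi_n=\mathcal T^n\varphi_0$. The fixed-point property of $\nu$ gives $g_n=\mathbb E\,\varphi_n(\xi)$.

Let $a(\varphi)=\|\varphi(0)\|$, and let $\ell(\varphi)$ be the Lipschitz constant. A change $\Delta\xi_1$ alters $w$ by at most $B\|\Delta\xi_1\|/K$. It alters $\xi$ by at most $B(1+y'^{-2})\|\Delta\xi_1\|/K$. Also $\|X\|\le1/y'$ and $\|\varphi(\xi)\|\le a+B\ell\,(1+1/y')$. Since $y'$ does not depend on $\xi_1$, (9) gives
$$\ell(\mathcal T\varphi)\le(B/K)[a(\varphi)+\ell(\varphi)].\tag{14}$$

Take $\varphi=1$. Since $\mathbb E\,\mathcal T1=\bar X$, (12) and (14) give $(\mathcal T1)(0)=G+O(1/K)$. Writing $\varphi(\xi)=\varphi(0)+O(\ell\|\xi\|)$ for general $\varphi$, we obtain
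$$(\mathcal T\varphi)(0)=\varphi(0)[G+O(1/K)]+O(\ell(\varphi)).\tag{15}$$
The same estimates give $\ell(\varphi_0)=O(1/K)$ and $\varphi_0(0)=G+O(1/K)$.

The density of $P$ is bounded below, so the Lemma gives $\|G\|\le r<1$. Fix $q\in(r,1)$. For large $K$, induction with (14) and (15) gives $a(\varphi_n)\le B_1q^n$ and $\ell(\varphi_n)\le B_2q^n/K$, where $B_2$ is a sufficiently large multiple of $B_1$. Then (15) reads $\varphi_{n+1}(0)=\varphi_n(0)G+O(q^n/K)$. Summing this recursion and using $g_n=\varphi_n(0)+O(\ell(\varphi_n))$ proves (13).

*Step 4: conclusion.* By symmetry, $\mathbb E\,\mathcal G(0,i)=\mathbb E\,\mathcal G(i,0)$, and this matrix is diagonal. There are $(K+1)K^{n-1}$ sites at distance $n\ge1$. Therefore
$$\sigma_K=\sum_s\Big[({\rm Im}\,g_{0,s})^2+\frac{K+1}K\sum_{n\ge1}({\rm Im}\,g_{n,s})^2\Big].$$
Together with (13), this proves (6). The bounds on $\sigma_\infty$ follow from $Y_s\ge\delta$ and $|G_s|\le r$.

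Each $g_{n,s}$ is the Stieltjes transform of a finite complex measure, so it has boundary values almost everywhere. By (13), the series converges uniformly in $\eta$, so $\sigma_K(E+i0)$ exists almost everywhere.

On an interval $I$ of $\delta$-interior energies, (9) and Fatou's lemma give $\liminf_{\eta\to0}\int_I\|\mathcal G(0,0)\|^2dE<\infty$ almost surely. This condition implies that the spectral measure at site 0 is absolutely continuous on $I$ [10]. By homogeneity the same holds at every site.

Finally, (11) holds at each $\zeta_l$, where $y\ge\omega_l$. Combined with $P\propto w(m,\bar\xi)[1+O(1/K)]$, it shows that limit points are thermal DMFT solutions. ∎

### 2.3 The magnetoresistance curve

We now evaluate the limit at $J=\infty$. As in the analytic calculation of [3], the Fermi function in the Kubo formula is replaced by a step. Thus $\rho=1/\sigma_\infty(E_F+i0;P)$, where a fraction $x$ of the band lies above $E_F$. The hole concentration $x\in(0,1)$ is held fixed as $M$ varies. Write $u=m^z$, and define $\theta\in(0,\pi)$ and $S$ by
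$$\pi x=\theta-\sin\theta\cos\theta,\qquad S=\sin^2\theta .$$

**Theorem 2.**

*(a) For thermal DMFT solutions with $T>0$ and $\mu$ in compact sets, and with any $H$, we have $\rho(M)/\rho(0)=1-CM^2+O(M^4)$, where*
$$C=\frac{3\,(135-115S+1596S^2+2976S^3+1024S^4)}{4\,(1+3S)^2(1+8S)^2}.\tag{16}$$
*This coefficient decreases strictly on $0<x\le1/2$, from $405/4$ to $13/4$.*

*(b) Let $p=(1-u)/2$ and $\bar p=\langle p\rangle\to0$, with $\langle p^k\rangle=O(\bar p^k)$ for every $k$. Then*
$$\frac{\rho(M)}{\rho(0)}=\frac{24S}{1+8S}\big[\bar p^2+4(1-S)\,{\rm Var}\,p\big]+O(\bar p^3).\tag{17}$$
*For thermal solutions with $H\to\infty$ at fixed $T$ and $\mu$, this becomes*
$$\frac{\rho(M)}{\rho(0)}=\frac{6S(5-4S)}{1+8S}(1-M)^2+O((1-M)^3).\tag{18}$$

*(c) Let $x=1/2$, and let $P$ have a density and $M>0$. Let $b\in(0,1)$ be the unique root of $\langle(u-b)/(1+bu)\rangle=0$, and put $\Pi=2b/(1+b^2)$. Then*
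$$\frac{\rho(M)}{\rho(0)}=\frac{(1-\Pi^2)(9-\Pi^2)}{3(3+\Pi^2)},\qquad M\le\Pi\le\frac{2M}{1+M^2}.\tag{19}$$
*Both bounds are sharp. A thermal solution at $\mu=0$ has strictly smaller $\rho$ than the Langevin distribution $P\propto e^{\lambda u}$ with the same $M$.*

*Proof.* Put $G_{\uparrow,\downarrow}=g\pm\gamma$ and $a=\zeta-g$. Equation (4) becomes
$$2g=\Big\langle\frac1{a-\gamma u}\Big\rangle,\qquad2\gamma=\Big\langle\frac u{a-\gamma u}\Big\rangle,\qquad\text{so that}\quad 2ga-2\gamma^2=1 .\tag{20}$$
The function $\langle\ln(a-\gamma u)\rangle+g^2+\gamma^2$ is stationary in $g$ and $\gamma$. Its $\zeta$-derivative is therefore $G_\uparrow+G_\downarrow$, and it behaves as $\ln\zeta$ at infinity. Hence
$$\pi x={\rm Im}\,[\langle\ln(a-\gamma u)\rangle+g^2+\gamma^2]_{\zeta=E_F+i0}.\tag{21}$$

For $M=0$ the solution is $\gamma=0$ and $g=g_0$, where $2g_0(\zeta-g_0)=1$. Then $E_F=\sqrt2\cos\theta$ and $g_0=e^{-i\theta}/\sqrt2$. By (5), $1/\rho(0)=12S/(1+8S)$.

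*(a)* Apply the map (4) to $(g,\gamma)=(g_0,0)$. The residual is $(0,Mg_0)$, and the derivative is
$$2g_0^2\begin{pmatrix}1&M\\M&\langle u^2\rangle\end{pmatrix}.$$
At the Matsubara points, $|2g_0^2|\le1-c$ uniformly in $l$. The contraction principle gives $\gamma(\zeta_l)=O(M/\omega_l)$ for small $M$. Consequently $\ln P={\rm const}+\lambda u+O(M^2)$ for some real $\lambda$. The condition $\langle u\rangle=M$ forces $\lambda=O(M)$. Thus $\langle u^2\rangle=1/3+O(M^2)$ and $\langle u^3\rangle=O(M)$.

At a real energy $E=\sqrt2\cos\theta'$, expanding (20) gives
$$\gamma=M\Lambda g_0+O(M^3),\qquad g=g_0-\frac{i\gamma^2}{\sqrt2\sin\theta'}+O(M^4),\qquad\Lambda=\frac1{1-e^{-2i\theta'}/3}.$$
The bracket in (21) changes by $-M\gamma g_0+O(M^4)$. Keeping $x$ fixed requires $\theta'=\theta-\frac12M^2|\Lambda|^2\cot\theta+O(M^4)$. With $s=\pm1$, and $\Lambda$ now evaluated at $\theta$,
$$G_s=\frac{e^{-i\theta}}{\sqrt2}\Big[1+sM\Lambda+\frac{iM^2}{2\sin\theta}\big(|\Lambda|^2\cos\theta-\Lambda^2e^{-i\theta}\big)\Big]+O(M^3).$$

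Put $\kappa=1+3S$, so that $|\Lambda|^2=9/(4\kappa)$. Write $2Y_s^2=S(1+\alpha)$ and $2|G_s|^2=1+v$. To second order,
$$\alpha=\frac6\kappa\,sM-\frac{27(1-S)}{4\kappa^2}M^2,\qquad v=\frac{3(1+S)}\kappa\,sM-\frac{9(1-S)}{2\kappa^2}M^2 .\tag{22}$$
In these variables, (5) reads
$$\Phi(G_s)=\frac{2S(1+\alpha)(3+v)}{(1-v)[(1-v)^2+8S(1+\alpha)]}.$$
The sum over $s$ is even in $\gamma$, so odd orders cancel. The relative coefficient of $M^2$ is
$$C=\frac1{\kappa^2}\Big[\frac{4\kappa^2+22\kappa-8}3+\frac{20\kappa^2+95\kappa-700}{4(8\kappa-5)}+\frac{36(\kappa+5)^2}{(8\kappa-5)^2}\Big],$$
which equals (16).

The derivative $dC/dS$ has the sign of
$$-3085-S(8503-17208S+39776S^2)-48896S^4 .$$
The quadratic in parentheses has negative discriminant, so $dC/dS<0$. Finally, $S$ increases from 0 to 1 on $0<x\le1/2$.

*(b)* Put $E=2\cos\vartheta$ and $G_\downarrow=\bar p\,g'$, with $G_\uparrow$ and $g'$ near $e^{-i\vartheta}$. With $N=E-(1-p)G_\uparrow-pG_\downarrow$, equation (4) is
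$$G_\uparrow=\langle(1-p)/N\rangle,\qquad g'=\langle p/(\bar pN)\rangle .$$
For $p\le1/2$ we have $|N|\ge c$. For $p>1/2$ we have $|N|\ge c\bar p$, and this region has weight $O(\bar p^k)$ for every $k$, so it is negligible.

Both right sides therefore equal $1/(E-G_\uparrow)+O(\bar p)$ on a complex neighbourhood. The limiting system has Jacobian $1-e^{-2i\vartheta}\ne0$. Hence $G_\uparrow$ and $g'$ both equal $e^{-i\vartheta}+O(\bar p)$, and (21) gives $\vartheta=\theta+O(\bar p)$.

At $\eta=0$, identity (7) can be written
$$1-|G_\uparrow|^2=\langle|\Gamma_{\uparrow\uparrow}-G_\uparrow|^2\rangle+F_{\uparrow\downarrow}Y_\downarrow/Y_\uparrow .$$
Here $\Gamma_{\uparrow\uparrow}=(1-p)/N={\rm const}-pEe^{-2i\vartheta}+O(p^2+p\bar p)$ for $p\le1/2$. Both $F_{\uparrow\downarrow}$ and $Y_\downarrow/Y_\uparrow$ equal $\bar p+O(\bar p^2)$. Thus
$$1-|G_\uparrow|^2=E^2\,{\rm Var}\,p+\bar p^2+O(\bar p^3).$$
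By (5), $\rho=2(1-|G_\uparrow|^2)+O(\bar p^3)$. This proves (17).

In a strong field, $P\propto e^{-2\beta Hp+\psi(p)}$, where the electronic part $\psi$ is Lipschitz uniformly in $H$. Hence $\langle p^k\rangle=k!\,(2\beta H)^{-k}[1+O(1/H)]$. In particular ${\rm Var}\,p=\bar p^2+O(\bar p^3)$, which gives (18).

*(c)* The function $\phi_b(u)=(u-b)/(1+bu)$ decreases strictly in $b$. Its mean is $M>0$ at $b=0$ and is negative as $b\to1$, so the root exists and is unique.

At $E=0$, equations (20) are solved by $G_s=-i(1+sb)/\sqrt{2(1+b^2)}$. Equation (21) then gives $x=1/2$. We have $|G_s|^2=(1+s\Pi)/2$ and $\Phi(G_s)=|G_s|^2/(1-|G_s|^4)$. Summing over $s$ gives the formula in (19).

For $0<b<1$, $\phi_b$ is strictly concave in $u$. Jensen's inequality gives $b\le M$, and comparison with the chord on $[-1,1]$ gives $\Pi\ge M$. These bounds are approached when $P$ concentrates at $u=M$ and at $u=\pm1$, respectively.

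At $\mu=0$, the $G_s(i\omega_l)$ are purely imaginary. So $P\propto e^{\beta Hu}\prod_l(1+b_lu)^2$ with real $|b_l|<1$, and $b_l\neq0$ by (20) because $M\ne0$. Thus $\ln P$ is strictly concave.

Let $P_L$ be the Langevin distribution with the same mean. Then $P-P_L$ has the sign pattern $(-,+,-)$. So does $\phi_b$ minus its secant through the two crossing points. Hence $\phi_b$ has a larger mean under $P$ than under $P_L$. The root $b$ is therefore larger for $P$, and $\rho$ is smaller. ∎

In all three regimes both spin DOS are positive at $E_F$. Theorem 1 and the continuity noted after the Lemma therefore apply. These formulas give the conductivity of any convergent sequence of homogeneous states, with $\eta\to0$ taken before $K\to\infty$.

## 3. DISCUSSION

Theorem 1 shows that the DMFT result is not an artefact of infinite coordination. Inside the band, spin correlations and all corrections to the local approximation change the conductivity by only $O(1/K)$, even on the real axis. Thermal spin disorder does not localize these states, even at $J=\infty$.

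Theorem 2(a) explains the data collapse at small $M$, since $C$ does not depend on whether the field or the temperature produces the magnetization. At $x=0.175$ we have $S\simeq0.711$, and (16) gives $C\simeq3.74$. The Lorentzian formula gives $4.88$, and the measured value is about 4.

Near saturation the Lorentzian curve is qualitatively different. It vanishes linearly in $1-M$, whereas (18) vanishes quadratically. In (7), a spin flip costs one factor $\bar p$ from its matrix element and another from the minority DOS. This is the classical-spin counterpart of the known suppression of spin-flip scattering in half metals [16]. Equations (17) and (19) also show that, in general, $M$ alone does not determine $\rho$.

The value of $C$ depends on the current vertex. Reference [8] uses the weight $(4-e^2)N_0(e)$ in the DMFT Kubo formula, which replaces $\Phi(G)$ by $Y^2(3-|G|^2)/(1-|G|^2)$. Inserting (22) gives
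$$\tilde C=\frac45+\frac{229}{20(1+3S)}-\frac1{(1+3S)^2}.$$
At the band edge this tends to $45/4$, which identifies the saturation value near 11 found numerically there.

The results have the following limits.

- Theorem 1 concerns interlayer transport between Bethe lattices at order $t_\perp^2$. It does not treat the cubic lattice, and $K_0$ has not been estimated.
- Band edges and tails are not controlled. Since $\sigma_K\ge0$, the theorem bounds the full Fermi-averaged conductivity from below. It determines that average only for the part coming from interior energies.
- The theorem applies to every spontaneously magnetized homogeneous state, but it does not prove that such states exist at finite $K$.
- Theorem 2 assumes $J=\infty$ and a sharp Fermi step.

The absolute resistivity of manganites, which requires ingredients beyond double exchange [5,17], is not addressed here.
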